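\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear,round,semicolon]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Tor}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\mH}{\mathcal H}
\newcommand{\mU}{\mathcal U}
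\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\Aloc}{\mathcal A_{\mathrm{loc}}}
\newcommand{\FC}{\mathcal{FC}_b^\infty}
\newcommand{\HS}{\mathcal L_2}
\newcommand{\sS}{\mathsf S}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\KL}[2]{D_{\mathrm{KL}}\bigl(#1\,\big\|\,#2\bigr)}
\newcommand{\epr}{\mathrm{epr}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Firr}{F_{\mathrm{irr}}}
\newcommand{\md}{\mathop{}\!\mathrm d}
\newcommand{\me}{\mathrm e}
\newcommand{\mi}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Entropy Production for Hilbert-Space Diffusions\\ under Uniqueness in Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
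\maketitle

\begin{abstract}
We compute the entropy production rate of a stationary diffusion on a separable Hilbert space whose coefficients are Borel and locally integrable with respect to the invariant measure.
If the equation is unique in law, the rate equals the Cameron--Martin energy of the stationary current, whether that energy is finite or not.
This removes the Lipschitz, integration-by-parts and time-reversal hypotheses from a theorem of Li, Zhao and Zhu.
For integrable coefficients and with no uniqueness at all, we prove that the energy is the minimum of the rate over all stationary solutions, and we characterize the minimizers.
Two examples, with coefficients that are H\"older continuous of every order below one, show that the identity itself can fail without uniqueness.
A third shows that cylinder test functions do not always detect the current.
\end{abstract}

\section{Introduction}\label{sec:intro}

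A stochastic system in a steady state may carry a persistent current, and its trajectories then look different when played backwards.
For a stationary path law $\bP$, this difference is measured by
\begin{equation}\label{eq:epr}
 h_T(\bP)\coloneqq\KL{\bP_{[0,T]}}{\bP^\rev_{[0,T]}},\qquad
 \epr(\bP)\coloneqq\liminf_{T\to\infty}\frac{h_T(\bP)}{T},
\end{equation}
where $\bP^\rev_{[0,T]}$ is the image of $\bP_{[0,T]}$ under $\rr_T\omega=(\omega_{T-t})_{0\le t\le T}$.
For a Markov process, $h_T$ is linear in $T$ \citep[Theorem~2.2.4]{JQQ}.
The entropy production rate (EPR) is thus defined on path space, whereas a model is specified by its coefficients and its invariant measure.
We ask when these data determine the rate.

Our setting is the equation
\begin{equation}\label{eq:sde}
 \md X_t=F(X_t)\md t+B(X_t)\md W_t,\qquad a=BB^*,
\end{equation}
on a separable Hilbert space $\mH$, with an invariant probability measure $\mu$.
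The expected answer is
\begin{equation}\label{eq:expected}
 \epr=2\int g^2\md\mu,\qquad g=\norm{a^{-1/2}\Firr},
\end{equation}
where $\Firr$ is the irreversible part of the drift.
In finite dimensions this is known for uniformly elliptic equations with Lipschitz coefficients \citep[Chapter~4]{JQQ}, and for degenerate equations with locally Lipschitz coefficients \citep{DCP}.
On Hilbert spaces, \citet{LZZ} define $\Firr$ by assuming an integration-by-parts formula on cylinder functions, and prove the inequality $\ge$ in \eqref{eq:expected}.
Their main result, Theorem~3.9, gives equality in the finite-energy case under two further hypotheses.
The time reversal must be known to solve the equation with drift $F-2\Firr$, and $B$ and one of the two drifts must be Lipschitz on bounded sets.

We replace these hypotheses by uniqueness in law.
To do so we use an energy that is defined for any coefficients:
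\begin{equation}\label{eq:intro-energy}
 \mE\coloneqq\sup\biggl\{\sum_i\int\bigl(2\psi_iL\varphi_i+\ip{aD\psi_i}{D\varphi_i}\bigr)\md\mu
 -\frac12\int\Bigl\|\sum_i\psi_iB^*D\varphi_i\Bigr\|^2\md\mu\biggr\}.
\end{equation}
Here $L$ is the Kolmogorov operator of \eqref{eq:sde}, and the supremum is over finite families of smooth test functions, cylindrical or not.
The number $\mE\in[0,+\infty]$ depends only on $(F,a,\mu)$.
It equals $2\int g^2\md\mu$ in the situations covered by Theorems~3.9 and~5.1 of \citet{LZZ}.

Our main result, Theorem~\ref{thm:main}, has two principal parts.
First, if $\norm F+\Tr a$ is locally $\mu$-integrable and solutions with initial law $\mu$ are unique in law, then
\begin{equation}\label{eq:intro-identity}
 \epr(\bP)=\mE .
\end{equation}
Local integrability is automatic for continuous coefficients.
When $\mE<+\infty$, the reversed equation and the equivalence of the two path laws are part of the conclusion.
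Second, if $\norm F+\Tr a$ is $\mu$-integrable, then without any uniqueness
\begin{equation}\label{eq:intro-min}
 \mE=\min\bigl\{\epr(\bP):\ \bP\text{ is a $\mu$-stationary solution of \eqref{eq:sde}}\bigr\}.
\end{equation}
The same variational principle holds for countable systems of scalar equations, which allow unbounded linear drifts and white noise.
We also show that the integration-by-parts and time-reversal hypotheses of \citet{LZZ} are necessary for a Markov solution to have finite EPR.

One might hope that \eqref{eq:intro-identity} holds for every stationary Markov solution.
It does not.
Every pair of values $0<\mE<\epr<+\infty$ occurs for a Feller diffusion on a circle in $\R^2$ which satisfies all the hypotheses of \citet[Theorem~3.9]{LZZ}, except that its coefficients are H\"older of every order $\alpha<1$ instead of Lipschitz.
A strong Markov diffusion in $\R^4$ with the same regularity has $\mE=0$ and $\epr=+\infty$.
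This second example also shows that the time-reversal criterion in \citet[Theorem~4.2]{LZZ} needs an additional hypothesis.
Finally, we construct an equation with coefficients Lipschitz on bounded sets for which $g=0$ but $\epr=\mE=+\infty$.
Non-cylindrical test functions are therefore indispensable in \eqref{eq:intro-energy}.

The method is to avoid reversing the given solution.
From $(F,a,\mu)$ we build one solution whose reversal is explicit, and we then identify the two.
Several ingredients have precedents.
Girsanov transforms of a given symmetric diffusion, and their duals, were analyzed through even and odd additive functionals by \citet{Fitz97,Fitz07}, building on the forward--backward decomposition of \citet{LZ}.
Diffusions with a finite-energy drift and prescribed marginals were constructed by \citet{CL}, and divergence-free perturbations were treated in $L^1$ by \citet{Stannat}.
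Section~\ref{sec:construction} adapts these ideas and proves the version we need.
The use of finite entropy for time reversal is due to \citet{Follmer}; see also \citet{CCGL}.
For regular diffusions, optimization over currents as in \eqref{eq:intro-energy} is familiar from the short-time thermodynamic uncertainty relation \citep{Otsubo}.

Two other recent papers obtain EPR formulas in infinite dimensions.
\citet{DZZ} treat smooth perturbations of a reversible Ornstein--Uhlenbeck process with trace-class noise, and \citet{FCWD} treat Gaussian dynamics with a skew-adjoint linear force.
Both rely on a Gaussian reference measure, which plays no role here.

Section~\ref{sec:framework} defines the current and its energy.
Section~\ref{sec:bounds} proves the lower bound, constructs a solution attaining it, and deduces the main theorem.
Section~\ref{sec:reversal} treats time reversal without uniqueness.
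Section~\ref{sec:examples} recovers \eqref{eq:expected} and presents the examples, and Section~\ref{sec:conclusion} discusses the scope of the results.

\section{The stationary-current framework}\label{sec:framework}

We first fix the notion of solution and recall the hypotheses of \citet{LZZ}.
We then introduce the current, and finally describe a localization that turns \eqref{eq:sde} into a countable system with integrable coefficients.

\subsection{Stationary solutions}

Let $\mH$ and $\mU$ be real separable Hilbert spaces, $(e_k)$ an orthonormal basis of $\mH$, and $\mu$ a Borel probability measure on $\mH$.
Let $F\colon\mH\to\mH$ and $B\colon\mH\to\HS(\mU,\mH)$ be Borel, and put
\[
 \Lambda(x)\coloneqq\norm{F(x)}+\norm{B(x)}_{\HS}^2 .
\]
A \emph{solution} of \eqref{eq:sde} is the law on $C([0,\infty);\mH)$ of a global weak solution driven by a cylindrical Wiener process on $\mU$.
This includes the requirement that $\int_0^T\Lambda(X_s)\md s<+\infty$ almost surely for every $T$.
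A solution is \emph{stationary} if it is shift invariant with marginal $\mu$.
We write $X$ for the canonical process.
Since $\rr_T$ is an involution, the two arguments of the relative entropy in \eqref{eq:epr} may be exchanged.

Let $C_b^\infty$ denote the bounded smooth functions with bounded derivatives of all orders.
Let $\FC$ be the class of functions $\Phi(\ip{x}{h_1},\dots,\ip{x}{h_n})$ with $\Phi\in C_b^\infty(\R^n)$ and $h_i\in\mH$.
For comparison, we list Assumptions~1--4 of \citet{LZZ}, the second in the equivalent form of their Lemma~2.3.
None is a standing assumption here.
\begin{enumerate}[label=(H\arabic*)]
\item $\bP$ is a stationary Markov solution.
\item $\ip Fh$ and $\norm{B^*h}^2$ belong to $L^1(\mu)$ for every $h\in\mH$.
\item There is a Borel map $d\colon\mH\to\mH$ such that $\ip dh\in L^1(\mu)$ and $\int\ip{ah}{D\psi}\md\mu=-\int\psi\ip dh\md\mu$ for all $h\in\mH$ and $\psi\in\FC$.
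\item The time reversal of $\bP$ solves \eqref{eq:sde} with drift $F-2\Firr$, where $\Firr\coloneqq F-d/2$.
\end{enumerate}
Under (H3), set $g=\norm{a^{-1/2}\Firr}$ where $\Firr$ lies in the range of $a^{1/2}$, and $g=+\infty$ elsewhere.
Equivalently, $g(x)$ is the least norm of a vector $u\in\mU$ with $B(x)u=\Firr(x)$.
The minimizer $B^+\Firr$ is Borel on $\{g<+\infty\}$ \citep[Lemma~3.5]{LZZ}.

\subsection{The current and its energy}

For $\varphi\in C_b^\infty(\mH)$, define
\[
 \nabla\varphi\coloneqq B^*D\varphi,\qquad L\varphi\coloneqq\ip F{D\varphi}+\tfrac12\Tr(aD^2\varphi).
\]
Let $\mT$ be the set of those $\varphi$ for which $L\varphi\in L^1(\mu)$ and $\nabla\varphi\in L^2(\mu;\mU)$.
A \emph{test algebra} is a nonempty subset of $\mT$ that contains every smooth function of finitely many of its elements.
By the chain rule $\mT$ is a test algebra, and so is $\FC$ under (H2).

We need the same notions in a second setting.

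\begin{definition}\label{def:system}
A \emph{coordinate system} consists of a probability measure $\mu$ on $\R^\N$ and Borel functions $f_k\in L^1(\mu)$ and $\sigma_k\in L^2(\mu;\mU)$, $k\in\N$.
Its algebra $\mC$ consists of the $C_b^\infty$ functions of finitely many coordinates, on which
\[
 \nabla\varphi\coloneqq\sum_k\sigma_k\partial_k\varphi,\qquad
 L\varphi\coloneqq\sum_kf_k\partial_k\varphi+\frac12\sum_{j,k}\ip{\sigma_j}{\sigma_k}\partial_j\partial_k\varphi .
\]
A \emph{stationary solution} of the system is a shift-invariant law on $C([0,\infty);\R^\N)$ with marginal $\mu$ under which
\begin{equation}\label{eq:martingale}
 M^\varphi_t\coloneqq\varphi(X_t)-\varphi(X_0)-\int_0^tL\varphi(X_s)\md s
\end{equation}
is a local martingale for every $\varphi\in\mC$.
\end{definition}

Below, $\mA$ stands for either a test algebra or the algebra $\mC$ of a coordinate system.
In both cases $L(\varphi\psi)=\varphi L\psi+\psi L\varphi+\ip{\nabla\varphi}{\nabla\psi}$.
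We write $(\cdot,\cdot)_\mu$ and $\norm\cdot_\mu$ for the inner product and norm of $L^2(\mu;\mU)$.

A \emph{simple field} is a finite sum $V=\sum_i\psi_i\nabla\varphi_i$ with $\psi_i,\varphi_i\in\mA$, regarded as given together with this representation.
Let $\mV(\mA)$ be the closure of the simple fields in $L^2(\mu;\mU)$.
We define the \emph{current} and its \emph{energy} by
\begin{equation}\label{eq:current}
 \begin{gathered}
 j_V\coloneqq\sum_i\bigl(\psi_iL\varphi_i+\tfrac12\ip{\nabla\psi_i}{\nabla\varphi_i}\bigr),\qquad
 J(V)\coloneqq\int j_V\md\mu,\\
 \mE(\mA)\coloneqq\sup_{V\text{ simple}}\bigl\{2J(V)-\tfrac12\norm V_\mu^2\bigr\},
 \end{gathered}
\end{equation}
and we write $J(\psi,\varphi)$ for $J(\psi\nabla\varphi)$.
The energy increases with $\mA$, and \eqref{eq:intro-energy} is $\mE=\mE(\mT)$.

\begin{lemma}\label{lem:velocity}
We have $\mE(\mA)<+\infty$ if and only if some $b\in L^2(\mu;\mU)$ satisfies
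\begin{equation}\label{eq:velocity}
 J(\psi,\varphi)=\int\psi\ip b{\nabla\varphi}\md\mu,\qquad\psi,\varphi\in\mA .
\end{equation}
Exactly one such $b$ then lies in $\mV(\mA)$.
It is the orthogonal projection of any other, and $\mE(\mA)=2\norm b_\mu^2$.
\end{lemma}
\begin{proof}
If $\mE(\mA)<+\infty$, replacing $V$ by $tV$ and optimizing over $t$ gives $2J(V)^2\le\mE(\mA)\norm V_\mu^2$.
The Riesz theorem then yields \eqref{eq:velocity}.
Conversely, under \eqref{eq:velocity}, the function $2(b,V)_\mu-\frac12\norm V_\mu^2$ is maximized over $\mV(\mA)$ at twice the projection of $b$.
\end{proof}

We call this element of $\mV(\mA)$ the \emph{velocity} of $\mA$.
For a test algebra, every element of $\mV(\mA)$ takes values in $(\ker B)^\perp$ almost everywhere.
Hence $\norm b=\norm{a^{-1/2}Bb}$, and $\mE(\mA)$ is the Cameron--Martin energy $2\int\norm{a^{-1/2}Bb}^2\md\mu$.

\begin{lemma}\label{lem:cylinder}
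Assume (H2).
If $b\in L^2(\mu;\mU)$ satisfies \eqref{eq:velocity} on $\FC$, then (H3) holds with $\Firr=Bb$.
Moreover, $\mE(\FC)=2\int g^2\md\mu$ if (H3) holds, and $\mE(\FC)=+\infty$ otherwise.
\end{lemma}
\begin{proof}
Put $s=\sin\ip xh$ and $c=\cos\ip xh$.
For $\psi\in\FC$, a direct computation gives
\[
 J(\psi c,s)-J(\psi s,c)=\int\bigl(\psi\ip Fh+\tfrac12\ip{ah}{D\psi}\bigr)\md\mu,\qquad c\nabla s-s\nabla c=B^*h .
\]
Thus \eqref{eq:velocity} gives (H3) with $d=2(F-Bb)$.
If $b$ is the velocity, then $g=\norm b$ almost everywhere, and $\mE(\FC)=2\int g^2\md\mu$.

Conversely, assume (H3), and let $\varphi=\Phi(\ip{x}{h_1},\dots,\ip{x}{h_n})$.
Apply (H3) to $h_i$ and $\psi\,\partial_i\Phi$ and sum over $i$.
This gives $J(\psi,\varphi)=\int\psi\ip\Firr{D\varphi}\md\mu$.
If $\int g^2\md\mu<+\infty$, then $B^+\Firr$ satisfies \eqref{eq:velocity}, so $\mE(\FC)<+\infty$.
\end{proof}

Let $\bP$ be a stationary solution.
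For $\varphi,\psi\in\mA$, the processes \eqref{eq:martingale} are continuous local martingales, and the product rule gives $[M^\varphi,M^\psi]_t=\int_0^t\ip{\nabla\varphi}{\nabla\psi}(X_s)\md s$.
They are therefore square integrable.
Taking expectations,
\begin{equation}\label{eq:invariance}
 \int L\varphi\md\mu=0,\qquad J(\psi,\varphi)=\frac12\int(\psi L\varphi-\varphi L\psi)\md\mu .
\end{equation}
For a simple field, set $M^V=\sum_i\int\psi_i(X)\md M^{\varphi_i}$.
Since $\E|M^V_t|^2=t\norm V_\mu^2$, the map $V\mapsto M^V$ extends to $\mV(\mA)$, with $[M^V,M^{V'}]_t=\int_0^t\ip V{V'}(X_s)\md s$.

\begin{lemma}\label{lem:stratonovich}
If $\bP_{[0,T]}\sim\bP^\rev_{[0,T]}$ and $V$ is simple, then almost surely
\[
 M^V_T+M^V_T\circ\rr_T=-2\int_0^Tj_V(X_s)\md s .
\]
\end{lemma}
\begin{proof}
The random variable $M^V_T+\int_0^Tj_V(X_s)\md s$ is the Stratonovich integral $\sum_i\int_0^T\psi_i(X)\circ\md\varphi_i(X)$.
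It is the limit in probability of trapezoidal sums over uniform partitions, and these sums change sign under $\rr_T$.
By equivalence of the two laws, composition with $\rr_T$ preserves convergence in probability.
\end{proof}

\subsection{Localization}\label{sec:localization}

\begin{assumption}\label{asm:local}
Every point of $\mH$ has a neighborhood on which $\Lambda$ is $\mu$-integrable.
\end{assumption}

Under this assumption there are functions $\chi_n\in C_b^\infty(\mH)$ with the following properties:
\begin{itemize}
\item $0\le\chi_n\le\chi_{n+1}\le1$;
\item $\supp\chi_n$ is bounded, and $\Lambda$ is $\mu$-integrable on it;
\item every compact set is contained in $\{\chi_n=1\}$ for large $n$.
\end{itemize}
Indeed, cover $\mH$ by countably many open balls $O_j$ such that $\Lambda$ is integrable on their closed doubles.
Take smooth bumps $0\le\beta_j\le1$ equal to one on $O_j$ and supported in its double, and set $\chi_n=1-\prod_{j\le n}(1-\beta_j)$.
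If $\Lambda\in L^1(\mu)$, we take instead $\chi_n(x)=\chi(\norm x^2/n^2)$, with $\chi$ smooth, nonincreasing, equal to one on $[0,1]$ and to zero on $[2,\infty)$.

Enumerate the functions $\chi_n$ and $y_{n,k}(x)\coloneqq\chi_n(x)\ip x{e_k}$ as a sequence $\xi=(\xi_l)\subset\mT$, and let $\Aloc$ be the test algebra they generate.
The map $\xi\colon\mH\to\R^\N$ is continuous and injective, hence a Borel isomorphism onto a Borel set.
We identify $\mH$ with this set.
The measure $\mu$ and the coefficients $f_l=L\xi_l$, $\sigma_l=\nabla\xi_l$, extended by zero, form a coordinate system.
We call it the \emph{lifted system}; its energy is $\mE(\Aloc)$.
A stationary solution of \eqref{eq:sde} is a stationary solution of the lifted system with the same $h_T$.
The following standard fact allows us to return to \eqref{eq:sde}.

\begin{lemma}\label{lem:representation}
Let $\mA$ be $\Aloc$ or $\FC$.
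Suppose that, under a law on $C([0,\infty);\mH)$, we have $\int_0^T\Lambda(X_s)\md s<+\infty$ almost surely for every $T$, and $M^\varphi$ is a local martingale for every $\varphi\in\mA$.
Then this law is a solution of \eqref{eq:sde}.
The same holds for any other Borel drift, with $L$ and $\Lambda$ changed accordingly.
\end{lemma}
\begin{proof}
Each function $\ip\cdot{e_k}$ agrees with an element of $\Aloc$ on $\{\chi_n>1/4\}$, and with an element of $\FC$ on each ball.
By localization, the coordinates of the continuous process $X_t-X_0-\int_0^tF(X_s)\md s$ are local martingales with covariations $\int_0^t\ip{a(X_s)e_j}{e_k}\md s$.
This process is thus an $\mH$-valued local martingale with quadratic variation $\int_0^ta(X_s)\md s$.
By the Brownian representation theorem \citep[Theorem~2]{Ondrejat}, it equals $\int_0^tB(X_s)\md W_s$ on an extension of the probability space.
\end{proof}

\section{Entropy-production bounds and the exact identity}\label{sec:bounds}

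We prove that every stationary solution produces entropy at rate at least $\mE(\mA)$.
We then construct, for any coordinate system, a solution that attains this bound, and we transfer the result to $\mH$.

\subsection{The lower bound and its equality case}

The next theorem extends \citet[Theorem~3.4]{LZZ}.
It requires neither the Markov property nor (H3).

\begin{theorem}\label{thm:lower}
Every stationary solution $\bP$ satisfies $h_T(\bP)\ge T\mE(\mA)$ for all $T>0$.
If $\mE(\mA)<+\infty$ and $b$ is the velocity of $\mA$, then equality holds if and only if
\begin{equation}\label{eq:density}
 \md\bP^\rev_{[0,T]}=Z_T\md\bP_{[0,T]},\qquad Z_T\coloneqq\exp\Bigl(-2M^b_T-2\int_0^T\norm{b(X_s)}^2\md s\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
If \eqref{eq:density} holds, then $h_T=\E[-\log Z_T]=2T\norm b_\mu^2=T\mE(\mA)$.
For the other assertions we may assume $h_T<+\infty$, so that the two laws are equivalent.
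Write $\E^\rev$ for expectation under the reversed law.
We use the entropy inequality $\E^\rev G\le h_T+\log\E\me^G$.

For simple $V$, Lemma~\ref{lem:stratonovich} gives $\E^\rev M^V_T=-2TJ(V)$.
Take $G=-M^V_T-\frac12[M^V]_T$, for which $\E\me^G\le1$.
Then $2TJ(V)-\frac T2\norm V_\mu^2\le h_T$, which proves the lower bound.

Next take $G=|M^V_T|-\frac12[M^V]_T$, for which $\E\me^G\le2$.
By homogeneity, $\E^\rev|M^V_T|\le C\norm V_\mu$ for all $V\in\mV(\mA)$.
Approximating $b$ by simple fields therefore gives $\E^\rev M^b_T=-2T\norm b_\mu^2$, and so $\E^\rev\log Z_T=T\mE(\mA)$.
With $Y=\md\bP^\rev_{[0,T]}/\md\bP_{[0,T]}$, Jensen's inequality yields
\[
 h_T-T\mE(\mA)=\E^\rev\log\frac Y{Z_T}\ge-\log\E^\rev\frac{Z_T}Y=-\log\E Z_T\ge0 .
\]
Equality forces $Z_T/Y$ to be constant and $\E Z_T=1$, that is, $Y=Z_T$.
\end{proof}

\subsection{A solution attaining the bound}\label{sec:construction}

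Throughout this subsection we fix a coordinate system such that $\int L\varphi\md\mu=0$ for all $\varphi\in\mC$ and $\mE(\mC)<+\infty$.
Let $b$ be its velocity.
The operator $S\coloneqq L-\ip b{\nabla\,\cdot\,}$ belongs to the system with drifts $s_k=f_k-\ip b{\sigma_k}\in L^1(\mu)$.
By \eqref{eq:velocity},
\begin{equation}\label{eq:symmetric}
 \int\psi S\varphi\md\mu=-\tfrac12(\nabla\psi,\nabla\varphi)_\mu,\qquad
 (b,\nabla\varphi)_\mu=J(1,\varphi)=0,\qquad\varphi,\psi\in\mC .
\end{equation}

\begin{lemma}\label{lem:reversible}
The form $\frac12(\nabla\psi,\nabla\varphi)_\mu$ is closable in $L^2(\mu)$, and its closure is a Dirichlet form.
Its semigroup $(\sS_t)$ is the transition semigroup of a reversible stationary Markov solution $\bP^0$ of the system $(s_k,\sigma_k)$.
\end{lemma}
\begin{proof}
By \eqref{eq:symmetric}, $\varphi=0$ almost everywhere implies $\nabla\varphi=0$ almost everywhere.
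Suppose that $\varphi_n\to0$ and $\nabla\varphi_n\to V$ in $L^2$.
Along a subsequence, $\sin\varphi_n\to0$ boundedly almost everywhere and $\nabla\sin\varphi_n\to V$ in $L^2$.
Hence $(V,\nabla\varphi_m)_\mu=-2\lim_n\int\sin(\varphi_n)S\varphi_m\md\mu=0$ for every $m$, and $V=0$.
This proves closability.

The form is Markovian by the chain rule, so its closure is a Dirichlet form and $(\sS_t)$ is a symmetric Markov semigroup \citep[Theorems~3.1.1 and~1.4.1]{FOT}.
Denote its domain by $\mathbb D$ and the closed gradient again by $\nabla$.
Since $\nabla1=0$, we have $\sS_t1=1$.
Thus $\mu$ is invariant, and $(\sS_t)$ is strongly continuous on $L^1(\mu)$.

Composing an approximating sequence with a smooth truncation, we can approximate any bounded $u\in\mathbb D$ by elements of $\mC$, both in form norm and boundedly almost everywhere.
So \eqref{eq:symmetric} extends to bounded $\psi\in\mathbb D$.
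Taking $\psi=\sS_tu$ with $u$ bounded and $t>0$ gives $\frac{\md}{\md t}\int\varphi\,\sS_tu\md\mu=\int S\varphi\,\sS_tu\md\mu$.
Therefore
\begin{equation}\label{eq:semigroup}
 \sS_t\varphi-\varphi=\int_0^t\sS_rS\varphi\md r\quad\text{in }L^1(\mu),\qquad\varphi\in\mC .
\end{equation}

Kolmogorov's theorem provides a reversible stationary Markov process $X$ in $\R^\N$ with this semigroup.
It is continuous in probability, so we may take it measurable.
By \eqref{eq:semigroup}, $N^\varphi_t\coloneqq\varphi(X_t)-\varphi(X_0)-\int_0^tS\varphi(X_r)\md r$ is a martingale.
Hence $\varphi(X)$ has a c\`adl\`ag version.
By \eqref{eq:semigroup} and the chain rule,
\[
 \lim_{t\downarrow0}\frac1t\E\bigl(\varphi(X_t)-\varphi(X_0)\bigr)^4
 =\int\sum_{j=0}^4\binom4j(-1)^j\varphi^{4-j}S(\varphi^j)\md\mu=0 .
\]
The sums of fourth powers of increments over uniform partitions thus tend to zero in $L^1$, and the c\`adl\`ag version has no jumps.
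The product rule now gives $\E|N_t^\varphi|^2=t\norm{\nabla\varphi}_\mu^2$.

Finally, let $\varphi_n=n\sin(x_k/n)$.
Then $S\varphi_n\to s_k$ in $L^1$ and $\nabla\varphi_n\to\sigma_k$ in $L^2$.
By Doob's inequality, the continuous versions of $\varphi_n(X_t)-\varphi_n(X_0)$ converge locally uniformly in probability.
So each coordinate of $X$ has a continuous version, and we let $\bP^0$ be the law of this version.
\end{proof}

For $V\in\mV(\mC)$, let $N^V$ be the martingale associated with $V$ under $\bP^0$.
It is defined as $M^V$ was, with $S$ in place of $L$.

\begin{lemma}\label{lem:odd}
For every $T>0$, we have $N^b_T\circ\rr_T=-N^b_T$ $\bP^0$-almost surely.
\end{lemma}
\begin{proof}
Let $V$ be simple, and define $j^0_V$ as in \eqref{eq:current} with $S$ in place of $L$.
By \eqref{eq:symmetric},
\[
 \int uj_V^0\md\mu=-\tfrac12(\nabla u,V)_\mu
\]
for $u\in\mC$, and by approximation for every bounded $u\in\mathbb D$.

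Let $\Xi=\prod_{i=0}^mv_i(X_{t_i})$ with bounded $v_i$ and $0=t_0<\dots<t_m=T$.
Write $\E[\Xi\mid X_s]=u_s(X_s)$.
For $t_i<s<t_{i+1}$, the Markov property and reversibility give $u_s=(\sS_{s-t_i}p_i)(\sS_{t_{i+1}-s}q_i)$ with bounded $p_i$ and $q_i$.
The spectral theorem gives $\norm{\nabla\sS_tp}_\mu\le t^{-1/2}\norm p_{L^2(\mu)}$.
Bounded elements of $\mathbb D$ form an algebra, with $\norm{\nabla(uv)}_\mu\le\norm u_\infty\norm{\nabla v}_\mu+\norm v_\infty\norm{\nabla u}_\mu$ \citep[Theorem~1.4.2]{FOT}.
Hence $u_s\in\mathbb D$ and $\int_0^T\norm{\nabla u_s}_\mu\md s<+\infty$.

Lemma~\ref{lem:stratonovich}, applied to $\bP^0$, now yields
\[
 \E\bigl[(N^V_T+N^V_T\circ\rr_T)\,\Xi\bigr]=-2\int_0^T\!\!\int u_sj^0_V\md\mu\md s=\int_0^T(\nabla u_s,V)_\mu\md s .
\]
The first and last expressions are continuous in $V\in\mV(\mC)$, so they agree for $V=b$.
By \eqref{eq:symmetric}, $b$ is orthogonal to $\nabla u$ for all $u\in\mathbb D$, and the last expression vanishes.
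The variables $\Xi$ span a dense subspace of $L^2(\bP^0_{[0,T]})$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:minimizer}
The system $(f_k,\sigma_k)$ has a stationary Markov solution $\bQ$ with $h_T(\bQ)=T\mE(\mC)$ for every $T>0$.
\end{proposition}
\begin{proof}
Work under $\bP^0$, and put $A_t=\int_0^t\norm{b(X_s)}^2\md s$ and $G^\pm_t=\exp(\pm N^b_t-A_t/2)$.
These exponentials are supermartingales, and $G_t^\pm\circ\rr_t=G_t^\mp$ by Lemma~\ref{lem:odd}.
Thus, for Borel $u\ge0$,
\begin{equation}\label{eq:subinvariant}
 \E[G^\pm_tu(X_t)]=\E[G_t^\mp u(X_0)]\le\int u\md\mu .
\end{equation}
Let $\rho_n=\inf\{t:A_t\ge n\}$.
By Novikov's criterion, $G^\pm$ stopped at $\rho_n$ is a martingale.
Using \eqref{eq:subinvariant} with $u=\norm b^2$,
\[
 n\,\E[G^\pm_{\rho_n};\rho_n\le T]\le\E[G^\pm_{T\wedge\rho_n}A_{T\wedge\rho_n}]
 =\E\int_0^{T\wedge\rho_n}G^\pm_s\md A_s\le T\norm b_\mu^2 .
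\]
Hence $\E G_T^\pm\ge\E[G^\pm_{T\wedge\rho_n};\rho_n>T]\ge1-T\norm b_\mu^2/n$ for every $n$.
Both exponentials are therefore martingales, and \eqref{eq:subinvariant} is an equality.

Define $\bQ$ by $\md\bQ_{[0,T]}=G^+_T\md\bP^0_{[0,T]}$.
All its marginals are $\mu$.
Since $G^+$ is a multiplicative functional, $\bQ$ is time-homogeneous Markov, and hence stationary.
By Girsanov's theorem, $M^\varphi=N^\varphi-\int\ip b{\nabla\varphi}(X_s)\md s$ is a local martingale under $\bQ$.
So $\bQ$ solves the system, and $N^b=M^b+A$.
Finally, $\md\bQ^\rev_{[0,T]}=G_T^-\md\bP^0_{[0,T]}$ and $G^-_T/G^+_T=\exp(-2N^b_T)=Z_T$.
Theorem~\ref{thm:lower} concludes the proof.
\end{proof}

\subsection{Identification on the Hilbert space}

A solution of the lifted system lies in $\mH$ at each fixed time, but it might leave $\mH$ at exceptional times.
Reading $\chi_n$ as a coordinate on $\R^\N$, define
\[
 \tau_n\coloneqq n\wedge\inf\{t:\chi_n(X_t)\le1/2\},\qquad\zeta\coloneqq\sup_n\tau_n .
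\]
For a continuous path in $\mH$, we have $\zeta=+\infty$.

\begin{lemma}\label{lem:lift}
Suppose that Assumption~\ref{asm:local} holds, and let $\bQ$ be a stationary solution of the lifted system.
Almost surely, $X$ is a norm-continuous path in $\mH$ on $[0,\zeta)$, and for every $n$ we have $\tau_n<\zeta$ and $\int_0^{\tau_n}\Lambda(X_s)\md s<+\infty$.
If $\Lambda\in L^1(\mu)$, then $\zeta=+\infty$ almost surely, and $\bQ$ is a solution of \eqref{eq:sde}.
\end{lemma}
\begin{proof}
Almost surely $X_t\in\mH$ for all rational $t$.
In particular $\chi_n(X)\le\chi_{n+1}(X)$, and the times $\tau_n$ increase.
Since $\supp\chi_n$ is bounded,
\[
 \Bigl(\sum_k|Ly_{n,k}|^2\Bigr)^{1/2}+\sum_k\norm{\nabla y_{n,k}}^2\le C_n\Lambda\mathbf 1_{\supp\chi_n}\in L^1(\mu).
\]
By \eqref{eq:martingale} and Doob's inequality, $Y^n_t=\sum_ky_{n,k}(X_t)e_k$ is a continuous $\mH$-valued process.
On the open set of times where $\chi_n(X_t)>0$, the path $Y^n_t/\chi_n(X_t)$ is norm continuous.
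Its image under $\xi$ equals $X_t$ at rational times, hence throughout that set.
This proves the continuity on $[0,\zeta)$ and shows that $\{X_t:t\le\tau_n\}$ is a compact subset of $\mH$.
This subset lies in $\{\chi_m=1\}$ for some $m>n$, so $\tau_m>\tau_n$.
The integrability follows from stationarity, because $X_t\in\supp\chi_n$ for $t<\tau_n$.

If $\Lambda\in L^1(\mu)$, our choice of cutoffs gives
\[
 \E\sup_{t\le T}|\chi_n(X_t)-\chi_n(X_0)|\le T\norm{L\chi_n}_{L^1(\mu)}+2\sqrt T\norm{\nabla\chi_n}_\mu\to0 .
\]
As $\chi_n(X_0)\to1$, we obtain $\zeta=+\infty$, and Lemma~\ref{lem:representation} applies.
\end{proof}

We now state the uniqueness hypothesis.
The main case is $F_0=F$, where the first alternative is uniqueness in law for \eqref{eq:sde}.
It is also enough to have uniqueness after a change of drift of finite energy.

\begin{assumption}\label{asm:unique}
There are a Borel map $F_0\colon\mH\to\mH$ and $c\in L^2(\mu;\mU)$ with $F_0=F+Bc$ $\mu$-almost everywhere, such that one of the following holds:
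\begin{enumerate}[label=(\alph*)]
\item the equation with coefficients $(F_0,B)$ has exactly one solution with initial law $\mu$;
\item $F_0$ and $B$ are Lipschitz on bounded sets.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:unique}
Under Assumptions~\ref{asm:local} and~\ref{asm:unique}, let $\bP$ be a stationary solution of \eqref{eq:sde}, and let $\bQ$ be a stationary solution of the lifted system.
Then $\bP=\bQ$.
\end{lemma}
\begin{proof}
Let $c'$ be the projection of $c$ on $\mV(\Aloc)$.
For $\varphi\in\Aloc$, the integrable function $\ip{c-c'}{\nabla\varphi}$ annihilates $\Aloc$, which generates the Borel $\sigma$-field.
Hence $\ip{c'}{\nabla\varphi}=\ip{F_0-F}{D\varphi}$ almost everywhere.
Define $M^{c'}$ under the stationary solution $(\bP+\bQ)/2$, so that one version serves for both laws, and put
\[
 G=\exp\bigl(M^{c'}-\tfrac12[M^{c'}]\bigr),\qquad
 \rho_n=\tau_n\wedge\inf\Bigl\{t:\int_0^t\norm{c'(X_s)}^2\md s\ge n\Bigr\}.
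\]
Then $\rho_n<\zeta$ and $\rho_n\uparrow\zeta$ almost surely.
Let $\Pi$ be either $\bP$ or $\bQ$.
By Novikov's criterion, Girsanov's theorem and Lemma~\ref{lem:lift}, $G_{\rho_n}\Pi$ is a probability measure under which $X$ solves the $(F_0,B)$ equation in $\mH$ on $[0,\rho_n]$, with initial law $\mu$.

We claim that the law of the stopped path $X_{\cdot\wedge\rho_n}$ under $G_{\rho_n}\Pi$ is the same for both choices of $\Pi$.
In case (b), this is the usual local uniqueness: up to $\rho_n$ the path coincides with the maximal strong solution, whose law is determined by $\mu$.

In case (a), we extend the stopped path to a global solution.
This cannot be done directly at $\rho_n$, because the law of $X_{\rho_n}$ may be singular with respect to $\mu$.
For $m\ge n$, let $\eta_m=\delta_m\lceil\rho_m/\delta_m\rceil$.
By Fatou's lemma, we can choose $\delta_m>0$ so small that
\[
 \Pi(\eta_m<\zeta)\ge1-1/m,\qquad\E_\Pi G_{\eta_m}\ge1-1/m .
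\]
Put $\eta=\inf_{m\ge n}\eta_m$.
Then $\rho_n\le\eta<\zeta$ almost surely.
The infimum is attained, because $\eta_m\ge\rho_m\uparrow\zeta$.
So $\eta$ is a bounded stopping time with values in a fixed countable set.
The supermartingale property gives $\E_\Pi G_\eta\ge\E_\Pi G_{\eta_m}$ for all $m\ge n$, whence $\E_\Pi G_\eta=1$.

Under $G_\eta\Pi$, the path solves the $(F_0,B)$ equation on $[0,\eta]$.
The law of $X_\eta$ is absolutely continuous with respect to $\mu$, since $\eta$ takes countably many values and $\Pi$ has marginals $\mu$.
Let $\bP'$ be the solution in (a), and let $\bP'_x$ be its conditional law given $X_0=x$.
For $\mu$-almost every $x$, the law $\bP'_x$ is a solution started at $x$.
We may therefore continue the path after $\eta$ according to $\bP'_{X_\eta}$.
Concatenation at a stopping time preserves the martingale problem \citep[Section~6.1]{SV}.
By Lemma~\ref{lem:representation}, the resulting law is a solution with initial law $\mu$, so it equals $\bP'$.
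Stopping at $\rho_n$ proves the claim.

The variable $G_{\rho_n}$ is a strictly positive functional of the stopped path.
Dividing by it shows that $X_{\cdot\wedge\rho_n}$ has the same law under $\bP$ and $\bQ$.
Since $\bP(\rho_n>T)\to1$ for every $T$, we conclude that $\bP=\bQ$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\bP$ be a stationary solution of \eqref{eq:sde}.
Under Assumptions~\ref{asm:local} and~\ref{asm:unique},
\[
 \epr(\bP)=\frac{h_T(\bP)}T=\mE=\mE(\Aloc)\in[0,+\infty],\qquad T>0 .
\]
If $\mE<+\infty$ and $b$ is the velocity of $\mT$, then $\bP$ is Markov, it is equivalent to its reversal on every $[0,T]$ with density \eqref{eq:density}, and the reversal solves \eqref{eq:sde} with drift $F-2Bb$.
\item Suppose that $\Lambda\in L^1(\mu)$ and that \eqref{eq:sde} has a stationary solution.
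Then $\mE$ is the minimum of $\epr$ over all stationary solutions.
If it is finite, it is attained by a Markov solution.
\item For any coordinate system that has a stationary solution, $\mE(\mC)$ is the minimum of $\epr$ over all stationary solutions.
If it is finite, it is attained by a Markov solution.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (iii) follows from \eqref{eq:invariance}, Theorem~\ref{thm:lower} and Proposition~\ref{prop:minimizer}.

For (i) and (ii), Theorem~\ref{thm:lower} gives
\begin{equation}\label{eq:sandwich}
 T\mE(\Aloc)\le T\mE\le h_T(\bP)
\end{equation}
for every stationary solution $\bP$.
If $\mE(\Aloc)=+\infty$, there is nothing more to prove.
Otherwise, Proposition~\ref{prop:minimizer} provides a stationary Markov solution $\bQ$ of the lifted system with $h_T(\bQ)=T\mE(\Aloc)$.
In case (ii), $\bQ$ solves \eqref{eq:sde} by Lemma~\ref{lem:lift}.
In case (i), $\bQ=\bP$ by Lemma~\ref{lem:unique}.
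In both cases \eqref{eq:sandwich}, applied to $\bQ$, is a chain of equalities.
The density \eqref{eq:density} then follows from Theorem~\ref{thm:lower} with $\mA=\mT$.
The reversed equation follows from Girsanov's theorem and Lemma~\ref{lem:representation}.
\end{proof}

By Theorem~\ref{thm:lower}, when $\mE<+\infty$ a stationary solution satisfies $h_T=T\mE$ exactly when \eqref{eq:density} holds.
This characterizes the Markov minimizers in (ii).

\section{Time reversal}\label{sec:reversal}

Theorem~\ref{thm:main} identifies the reversal under uniqueness.
Without uniqueness, finite entropy production is enough to identify it.
In particular, (H3) and (H4) are necessary conditions for a finite rate.

\begin{theorem}\label{thm:reversal}
Let $\bP$ be a stationary Markov solution of \eqref{eq:sde} with $\epr(\bP)<+\infty$, and suppose that Assumption~\ref{asm:local} or (H2) holds.
Then $\mE<+\infty$, and the reversal of $\bP$ solves \eqref{eq:sde} with drift $F-2Bb$, where $b$ is the velocity of $\mT$.
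Under (H2), conditions (H3) and (H4) hold with $\Firr=Bb$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:lower} gives $\mE<+\infty$.
Let $\mA$ be $\Aloc$ or $\FC$, according to the hypothesis.
The transition semigroup $(P_t)$ of $\bP$ and the semigroup $(\bar P_t)$ of its reversal are adjoint, and both are strongly continuous on $L^1(\mu)$.
Fix $\varphi\in\mA$, and put
\[
 \bar L\varphi=L\varphi-2\ip b{\nabla\varphi},\qquad w_t=(\bar P_t\varphi-\varphi)/t .
\]
By \eqref{eq:velocity} and \eqref{eq:invariance}, for every $\psi\in\mA$,
\begin{equation}\label{eq:weak}
 \int\psi w_t\md\mu=\int\varphi\,\frac{P_t\psi-\psi}t\md\mu\xrightarrow[t\downarrow0]{}\int\varphi L\psi\md\mu=\int\psi\bar L\varphi\md\mu .
\end{equation}

We must extend this convergence to bounded Borel functions $u$.
Apply the entropy inequality on $[0,t]$ to $\lambda u(X_0)M^\varphi_t-\frac12\lambda^2u(X_0)^2[M^\varphi]_t$, and optimize over $\lambda\in\R$.
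This gives
\[
 \bigl|\E^\rev[u(X_0)M^\varphi_t]\bigr|^2\le2h_t\,\E^\rev\bigl[u(X_0)^2[M^\varphi]_t\bigr].
\]
Since $h_t=t\,\epr(\bP)$, it follows that
\[
 \limsup_{t\downarrow0}\Bigl|\int uw_t\md\mu\Bigr|\le\int|uL\varphi|\md\mu+\Bigl(2\,\epr(\bP)\int u^2\norm{\nabla\varphi}^2\md\mu\Bigr)^{1/2}.
\]
Apply this bound to $u-\psi_n$, where $\psi_n\in\mA$ converges to $u$ boundedly almost everywhere.
Together with \eqref{eq:weak}, it shows that $w_t\to\bar L\varphi$ weakly in $L^1(\mu)$.

For fixed $s$, the integral $\int_0^s\bar P_rw_t\md r$ converges to $\bar P_s\varphi-\varphi$ as $t\downarrow0$.
Hence $\bar P_s\varphi-\varphi=\int_0^s\bar P_r\bar L\varphi\md r$, and the reversal solves the martingale problem for $\bar L$ on $\mA$.
Time integrals are invariant under reversal and $2\norm{Bb}\le\Lambda+\norm b^2$, so Lemma~\ref{lem:representation} applies.
The last assertion follows from Lemma~\ref{lem:cylinder}.
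\end{proof}

\section{Consequences and examples}\label{sec:examples}

We first return to the formula \eqref{eq:expected}, whose right-hand side involves only cylinder functions.

\begin{corollary}\label{cor:cylinder}
Assume (H1)--(H3) and Assumptions~\ref{asm:local} and~\ref{asm:unique}.
Suppose also that either (H4) holds or $\int\norm{ae_k}\md\mu<+\infty$ for every $k$.
Then $\epr(\bP)=\mE=2\int g^2\md\mu$.
If this number is finite, the forward and reversed laws are equivalent and (H4) holds.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cylinder} and Theorem~\ref{thm:main}, we have $2\int g^2\md\mu=\mE(\FC)\le\mE=\mE(\Aloc)=\epr(\bP)$.
We may thus assume that $\FC$ has a velocity $b$, with $\Firr=Bb$.
It suffices to prove \eqref{eq:velocity} for this $b$ and all $\psi,\varphi\in\Aloc$.
Indeed, this gives $\mE(\Aloc)\le2\norm b_\mu^2=\mE(\FC)$, and the last assertions follow from Theorems~\ref{thm:main} and~\ref{thm:reversal}.

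Under (H4), differentiate $\E[\varphi(X_0)\psi(X_t)]$ at $t=0$, once by the forward equation and once by the reversed equation.
We obtain $\int\varphi L\psi\md\mu=\int\psi(L\varphi-2\ip b{\nabla\varphi})\md\mu$.
By \eqref{eq:invariance}, this is \eqref{eq:velocity}.

In the other case, let $\pi_n$ be the projection onto the span of the first $n$ basis vectors.
For $u\in C_b^\infty(\mH)$, apply (H3) to $u\circ\pi_n$ and let $n\to\infty$.
Dominated convergence gives
\[
 \int\bigl(u\ip F{e_k}+\tfrac12\ip{ae_k}{Du}\bigr)\md\mu=\int u\ip{Bb}{e_k}\md\mu .
\]
Take $u=\psi\ip{D\varphi}{e_k}$ and sum over $k$.
The derivatives of $\varphi$ vanish outside some $\supp\chi_m$, so the partial sums of the integrands are bounded by $C(\Lambda+\norm b^2)\mathbf 1_{\supp\chi_m}$.
Passing to the limit yields \eqref{eq:velocity}.
\end{proof}

\begin{remark}\label{rem:contains}
Corollary~\ref{cor:cylinder} contains the finite-energy statements of Theorems~3.9 and~5.1 of \citet{LZZ}.
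Their Lipschitz hypothesis is Assumption~\ref{asm:unique}(b) with $F_0=F$ or $F_0=F-2\Firr$, and Assumption~\ref{asm:unique}(b) implies Assumption~\ref{asm:local}.
Their Theorem~3.9 assumes (H4), and their Theorem~5.1 assumes $B\in L^2(\mu;\HS)$, which gives $\int\norm{ae_k}\md\mu<+\infty$.
\end{remark}

\begin{remark}\label{rem:spde}
Theorem~\ref{thm:main}(iii) applies to equations $\md X_t=(AX_t+F(X_t))\md t+B(X_t)\md W_t$ with $A$ the generator of a $C_0$-semigroup and $B(x)$ merely bounded.
Choose a total sequence $(h_k)$ in the domain of $A^*$.
In the coordinates $x_k=\ip x{h_k}$, the coefficients are $f_k=\ip x{A^*h_k}+\ip F{h_k}$ and $\sigma_k=B^*h_k$.
If $f_k\in L^1(\mu)$, $\sigma_k\in L^2(\mu;\mU)$, and this system has exactly one stationary solution, then its EPR is $\mE(\mC)$.
\end{remark}

The first two examples show that uniqueness cannot be omitted from Theorem~\ref{thm:main}(i).
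Both use a change of variable that is flat on a Cantor set.
Degenerate changes of variable are a classical source of non-uniqueness for martingale problems; compare \citet{SY}.
Let $\Tor=\R/2\pi\mathbb Z$, with its uniform probability measure, and identify $\R^2$ with $\C$.

\begin{lemma}\label{lem:flat}
For every Cantor set $K\subset\Tor$, there is a smooth homeomorphism $\gamma$ from $\Tor$ onto the unit circle such that $\gamma'$ vanishes exactly on $K$, $\gamma''$ vanishes on $K$, and $\gamma'\circ\gamma^{-1}$ and $\gamma''\circ\gamma^{-1}$ are H\"older continuous of every order $\alpha<1$.
\end{lemma}
\begin{proof}
Set $p=0$ on $K$, and $p(y)=C\exp(-1/((y-s)(t-y)))$ on each gap $(s,t)$ of $K$.
Choose $C$ so that $\int_0^{2\pi}p(y)\md y=2\pi$.
Then $p$ is smooth, and $|p'|+|p''|\le C_\alpha p^\alpha$ for every $\alpha<1$.
Let $\Phi(y)=\int_0^yp$ and $\gamma=\me^{\mi\Phi}$.
For $q\in\{p,p'\}$ and $0\le z-y\le2\pi$, H\"older's inequality gives
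\[
 |q(z)-q(y)|\le C_\alpha\int_y^zp^\alpha\le C_\alpha(2\pi)^{1-\alpha}|\Phi(z)-\Phi(y)|^\alpha .
\]
The claims follow from $\gamma'=\mi p\gamma$ and $\gamma''=(\mi p'-p^2)\gamma$.
\end{proof}

In these two examples $\mU=\R$, and the coefficients are defined on an embedded circle or torus.
We extend them to the ambient space by the nearest-point projection and a smooth cutoff.
They are then bounded and H\"older of every order $\alpha<1$.

\begin{example}[A finite gap between $\mE$ and $\epr$]\label{ex:gap}
Let $K$ have measure $\kappa\in(0,1)$, and let $v\ne0$.
Put $Y_t=Y_0+vt+W_t$ on $\Tor$, with $Y_0$ uniform, and $X_t=\gamma(Y_t)\in\R^2$.
Then $X$ is a stationary Feller diffusion on the circle.
It solves \eqref{eq:sde} with
\[
 F\circ\gamma=v\gamma'+\tfrac12\gamma'',\qquad B\circ\gamma=\gamma' .
\]
\end{example}

\begin{proposition}
In Example~\ref{ex:gap}, conditions (H1)--(H4) hold, and
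\[
 \mE=2\int g^2\md\mu=2v^2(1-\kappa)<2v^2=\epr .
\]
\end{proposition}
\begin{proof}
View test functions as functions of $y$.
Then $\nabla\varphi=\varphi'$ and $L\varphi=v\varphi'+\frac12\varphi''$, so $J(\psi,\varphi)=v\int_\Tor\psi\varphi'$.
Since $\varphi'=0$ on $K$, the field $b=v\mathbf 1_{\Tor\setminus K}$ satisfies \eqref{eq:velocity} on $\mT$.
Lemma~\ref{lem:cylinder} gives (H3) with $\Firr=v\gamma'$ and $g=|b|$.
Hence $2\int g^2\md\mu=\mE(\FC)\le\mE\le2\norm b_\mu^2$, and all these numbers equal $2v^2(1-\kappa)$.

The reversal of $Y$ is Brownian motion with drift $-v$, which gives (H4).
Since $\gamma$ is a homeomorphism, $X$ and $Y$ have the same EPR, namely $\frac12(2v)^2$.
\end{proof}

Varying $v$ and $\kappa$ produces every pair $0<\mE<\epr<+\infty$.
By Theorem~\ref{thm:main}(ii), the same equation has a second Markov solution, with the same invariant measure, whose rate is $\mE$.

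\begin{example}[Zero current and infinite entropy production]\label{ex:oblique}
Let $K$ be the middle-thirds Cantor set of the arc $[\pi,2\pi]$.
It has measure zero, $(0,\pi)$ is one of its gaps, and distinct gaps have disjoint closures.
If $Y_0$ lies in the closure of a gap, let $Y$ be reflecting Brownian motion in that closed arc, driven by $W$.
Otherwise let $Y$ be constant.
Put $\Theta_t=\Theta_0+W_t$, with the same $W$.
Then $(Y,\Theta)$ is a continuous strong Markov process that preserves the uniform measure on $\Tor^2$, and we start it from this measure.
Because $\gamma'$ vanishes at the reflection points, $X=(\gamma(Y),\me^{\mi\Theta})\in\R^4$ solves \eqref{eq:sde} with
\[
 B=(\gamma'(y),\mi\me^{\mi\theta}),\qquad F=\tfrac12(\gamma''(y),-\me^{\mi\theta}).
\]
\end{example}

\begin{proposition}
In Example~\ref{ex:oblique}, conditions (H1)--(H3) hold with $\Firr=0$, and $\mE=0$.
However, (H4) fails and $\epr=+\infty$.
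\end{proposition}
\begin{proof}
In the variables $(y,\theta)$, we have $\nabla=\partial_y+\partial_\theta$ and $L=\frac12\nabla^2$.
Thus $J(\psi,\varphi)=\frac12\int_{\Tor^2}\nabla(\psi\nabla\varphi)=0$.
So $\mE=0$, and Lemma~\ref{lem:cylinder} gives (H3) with $\Firr=0$.

If (H4) held, the increments of the reversed angle would form a Brownian motion independent of its initial state.
Then $W_T$ would be independent of $Y_T$.
Let $u(y)=\cos(y)\mathbf 1_{[0,\pi]}(y)$.
Since the derivative of the cosine vanishes at $0$ and $\pi$,
\[
 \md u(Y_t)=-\tfrac12u(Y_t)\md t-\sin(Y_t)\mathbf 1_{[0,\pi]}(Y_t)\md W_t .
\]
Hence $m(t)=\E[u(Y_t)W_t]$ satisfies $m'=-m/2-1/\pi$ and $m(0)=0$.
So $m(T)<0$, and (H4) fails.
Theorem~\ref{thm:reversal} now gives $\epr=+\infty$.
\end{proof}

\begin{remark}
Theorem~4.2 of \citet{LZZ} asserts (H4) under (H1)--(H3), continuity of $B$, integrability of $\Lambda$ and finite energy.
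Example~\ref{ex:oblique} satisfies all these hypotheses, so that statement cannot hold as written.
Its proof invokes \citet[Theorem~3.6(b)]{CCGL} to pass from integration by parts against smooth functions to the reversed martingale problem.
In the example, smooth functions of $X$ do not see the reflection.
We use neither result, and Remark~\ref{rem:contains} gives an independent proof of Theorem~5.1 of \citet{LZZ}.
\end{remark}

The last example shows that $\mE$ cannot be replaced by $\mE(\FC)$ in Theorem~\ref{thm:main}(i), and that the final hypothesis of Corollary~\ref{cor:cylinder} cannot be dropped.
The currents of infinitely many invariant components will cancel on cylinder functions.

\begin{example}[A current invisible to cylinder functions]\label{ex:cylinder}
Fix disjoint closed arcs $I_0,I_1\subset\Tor$ and smooth probability densities $p_0,p_1$ supported in them.
Put $q=p_0-p_1$.
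For $k\ge1$, let $\gamma_k(s)=r_k(s)\me^{\mi s}$, where $r_k>0$ is smooth, $r_k\le2^{-k}$ on $I_0$ and $r_k\ge k$ on $I_1$.
Let $\mU=\R$ and $\mH=\C\oplus\bigoplus_{k\ge1}\C^{N_k}$, with $N_k$ chosen below, and let $(\varepsilon_{k,j})_j$ be the standard basis of $\C^{N_k}$.
Consider the points
\[
 x=\me^{\mi\theta}\oplus\bigoplus_{k\ge1}\gamma_k(s_k)\varepsilon_{k,j_k},\qquad\theta,s_k\in\Tor,\quad1\le j_k\le N_k .
\]
For $n\ge0$, let $\Sigma_n$ be the set of these points with $s_k\in I_0$ for all $k\ge n+2$ and, if $n\ge1$, with $s_{n+1}\in I_1$.
The sets $\Sigma_n$ are compact and disjoint, and each ball meets only finitely many of them.

Write $n'=\max(n,1)$.
Define $\mu_n$ on $\Sigma_n$ by taking all the parameters independent.
The variables $\theta$, $j_k$ and $s_1,\dots,s_{n'}$ are uniform, $s_{n+1}$ has density $p_1$ if $n\ge1$, and $s_k$ has density $p_0$ for $k\ge n+2$.
Put $m_n=2^{-n-1}$ and $\mu=\sum_nm_n\mu_n$.
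On $\Sigma_n$, only two parameters move:
\[
 \md s_{n'}=\lambda_n\md W_t,\qquad\md\theta=v_n(s_1,\dots,s_{n'})\md W_t .
\]
Here the smooth periodic functions $v_n$ satisfy
\begin{equation}\label{eq:vn}
 m_0\lambda_0\,\partial_{s_1}v_0=q(s_1),\qquad m_n\lambda_n\,\partial_{s_n}v_n=-\prod_{k\le n}q(s_k)\quad(n\ge1),
\end{equation}
which is possible because $\int_\Tor q=0$.
We take $\lambda_n$ so large that $|v_n|\le1$, and then $N_k$ so large that
\begin{equation}\label{eq:Nk}
 (2^k+\lambda_k^2)(1+\norm{\gamma_k}_{C^2})^2\le N_k^{1/2}/k .
\end{equation}
By It\^o's formula, $X$ solves \eqref{eq:sde}, where on $\Sigma_n$
\[
 B=\mi v_n\me^{\mi\theta}\oplus\lambda_n\gamma_{n'}'(s_{n'})\varepsilon_{n',j_{n'}},\qquad
 F=-\tfrac12v_n^2\me^{\mi\theta}\oplus\tfrac12\lambda_n^2\gamma_{n'}''(s_{n'})\varepsilon_{n',j_{n'}} .
\]
These are smooth functions of a finite-dimensional projection of $x$, which ranges over finitely many disjoint embedded tori.
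So they are Lipschitz on $\Sigma_n$.
Extend them by Kirszbraun's theorem, multiply by Lipschitz cutoffs with disjoint supports within distance one of the sets $\Sigma_n$, and sum over $n$.
The resulting $F$ and $B$ are Lipschitz on bounded subsets of $\mH$.
\end{example}

\begin{proposition}
In Example~\ref{ex:cylinder}, conditions (H1)--(H3) hold with $\Firr=0$, but $\epr=\mE=+\infty$.
\end{proposition}
\begin{proof}
Each $\mu_n$ is invariant, because $s_{n'}$ and $\theta$ are uniform and the coefficients do not depend on $\theta$.
This gives (H1).
For $h\in\mH$, let $h_{k,j}\in\C$ be its component along $\varepsilon_{k,j}$.
The average of $|h_{k,j}|^2$ over $j$ is at most $\norm h^2/N_k$.
By \eqref{eq:Nk}, the integrals $\int(|\ip Fh|+|B^*h|^2)\md\mu_n$ are therefore bounded uniformly in $n$, and (H2) follows.

For $n\ge1$ and a bounded function $u$, let $R_n(u)$ be the integral of $u(x)$ when $s_1,\dots,s_n$ have the signed density $q$, the other $s_k$ have density $p_0$, and $\theta$ and the $j_k$ are uniform.
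On $\Sigma_n$ we have
\[
 \nabla=\lambda_n\partial_{s_{n'}}+v_n\partial_\theta,\qquad L=\tfrac12\nabla^2-\tfrac12\lambda_n(\partial_{s_{n'}}v_n)\partial_\theta,
\]
and the vector field $\nabla$ preserves $\mu_n$.
Put $u=\psi\,\partial_\theta\varphi$.
By \eqref{eq:vn} and $p_1=p_0-q$, the contribution of $\Sigma_n$ to $J(\psi,\varphi)$ is
\[
 -\tfrac12R_1(u)\quad\text{for }n=0,\qquad\tfrac12\bigl(R_n(u)-R_{n+1}(u)\bigr)\quad\text{for }n\ge1 .
\]
Hence $J(\psi,\varphi)=-\frac12\lim_nR_n(u)$.

If $\psi,\varphi\in\FC$, then $u$ agrees with a cylinder function wherever the first component of $x$ has modulus one.
Since $\int_\Tor q=0$, we may subtract from $u$ its value with the $n$th block set to zero, without changing $R_n(u)$.
Averaging the difference over $j_n$ and using $\int_\Tor|q|=2$ gives
\[
 |R_n(u)|\le C_u2^n\norm{\gamma_n}_\infty N_n^{-1/2}\to0 .
\]
Thus $J=0$ on $\FC$, and Lemma~\ref{lem:cylinder} gives (H3) with $\Firr=0$.

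Now choose $\psi,\varphi\in C_b^\infty(\mH)$ with bounded supports, equal to $q(s_1)\cos\theta$ and $\sin\theta$ on $\Sigma_0$, and vanishing near the other components.
They belong to $\mT$, and $J(\psi,\varphi)=-\frac14\int_\Tor q^2\ne0$.
If $\mE$ were finite, the velocity $b$ of $\mT$ would satisfy $Bb=\Firr=0$ by Lemma~\ref{lem:cylinder}.
Then $J$ would vanish on $\mT$, a contradiction.
Therefore $\mE=+\infty$, and Theorem~\ref{thm:lower} gives $\epr=+\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For integrable coefficients, the energy of the stationary current is the least entropy production compatible with the equation and its invariant measure.
Under uniqueness in law and local integrability, it is the entropy production.
Regularity of the coefficients matters only as a way of securing uniqueness.

The examples mark the limits of these statements.
Without uniqueness, a solution can be irreversible on a set where smooth observables are flat, even when the coefficients are almost Lipschitz.
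In infinite dimensions, the current must also be tested against local functions, since cylinder functions may miss it entirely.

Two questions are not settled here.
We have not determined whether the minimum principle \eqref{eq:intro-min} persists under local integrability alone, where the solution of Proposition~\ref{prop:minimizer} might leave $\mH$.
It would also be useful to express the excess $\epr(\bP)-\mE$ of a non-minimal solution through its behavior on the set where uniqueness fails.

\end{document}
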